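\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\renewcommand{\mathcal}{\mathscr}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\M{\mathcal{M}}
\newcommand\I{\mathcal{I}}
\newcommand\sEnd{\mathcal{E}nd}
\newcommand\sExt{\mathcal{E}xt}
\newcommand\sHom{\mathcal{H}om}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\im{\operatorname{Im}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand\res{\operatorname{res}}

\begin{document}
\title{Restricting vector bundles from Fano threefolds to K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an anticanonical K3 surface in a Fano threefold $X$. By a theorem of Tyurin, the simple bundles $E$ on $X$ with $H^2(X,\sEnd(E))=0$ restrict to an immersed Lagrangian subvariety of the moduli space of $S$. We give a proof which needs no trace map on $X$, no Kodaira vanishing and no residue formula. We also reduce Beauville's criterion for the vanishing of $H^2(X,\sEnd(E))$ to a single elementary lemma.
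\end{abstract}
\maketitle

\section*{Introduction}
Let $S$ be a smooth anticanonical divisor in a Fano threefold $X$. It is a K3 surface, so its moduli spaces of simple bundles are symplectic \cite{M}. Tyurin \cite{T} found that restriction from $X$ to $S$ is a Lagrangian immersion wherever $H^2(X,\sEnd(E))$ vanishes; this is the theorem on which Beauville's paper \cite{B} is built. How little is needed to prove it?

We know of two elementary proofs, both starting from the cohomology sequence of $S\subset X$. The first identifies the coboundary map with the transpose of the restriction map (\cite{D-T}; see also \cite[\S 4.1]{BBR}). This requires a residue formula comparing the Serre pairings of $X$ and $S$, and leads to the derived statements of \cite{C} and \cite{B-D}. The second \cite[\S 1]{B} counts dimensions, then obtains isotropy by comparing the trace maps of $X$ and $S$ and using the Kodaira vanishing $H^2(X,\O_X)=0$.

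In \S 1 we keep the dimension count and dispense with both comparisons. The product of two tangent vectors lies in $H^2(X,\sEnd(E))$, so it is zero before it is restricted to $S$. Feyzbakhsh, Guo, Liu and Zhang \cite{FGLZ} obtain isotropy in this way for a different map, between Bridgeland moduli spaces on Gushel--Mukai threefolds and fourfolds. Thus we claim no new method: the gain consists in removing a step, and the results it depends on, from a proof which was already short.

In \S 2 we turn to the criterion which makes the theorem applicable in \cite{B}, and replace its separate diagram chases, and the deformation theory of pairs, by one lemma. Non-reduced curves call for an additional argument, given in \S 3. The proof of the theorem does not depend on these two sections.

\section{Tyurin's theorem}
We work over $\C$, and fix a Fano threefold $X$ and a smooth surface $S\in\lvert K_X^{-1}\rvert$. Simple vector bundles on a smooth projective variety $Y$ have a moduli space, which is an algebraic space \cite{A-K}; we view it as an analytic space. Besides Serre duality, we use the following two standard facts, as do the earlier proofs.

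\smallskip
(a) The tangent space to the moduli space at $F$ is $H^1(Y,\sEnd(F))$, and $F$ is a smooth point if $H^2(Y,\sEnd(F))=0$ \cite[\S\S 2 and 7]{H}. A cocycle $(a_{ij})$ corresponds to the deformation obtained by regluing $F[\varepsilon]$ by $1+\varepsilon a_{ij}$; so restricting a first order deformation to a subvariety amounts to restricting its class.

(b) The moduli space of simple bundles on $S$ is smooth and has a symplectic form $\sigma$. For $u,v\in H^1(S,\sEnd(F))$, the value $\sigma(u,v)\in H^2(S,\O_S)\cong\C$ is the trace of the product $u\cup v\in H^2(S,\sEnd(F))$ \cite{M}.

\begin{thm*}[Tyurin]
Let $\M_X$ be a component of the moduli space of simple bundles on $X$, all of whose points $E$ satisfy $H^2(X,\sEnd(E))=0$.

$1)$ The space $\M_X$ is smooth, and the bundles $E_{|S}$, for $E\in\M_X$, are simple.

$2)$ Let $\M_S$ be the component of the moduli space of simple bundles on $S$ in which they lie. Then $\res:\M_X\rightarrow\M_S$, $E\mapsto E_{|S}$, is locally an isomorphism onto a Lagrangian submanifold of $\M_S$.
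\end{thm*}

\pr Smoothness is given by (a). Let $E\in\M_X$ and $A:=\sEnd(E)$. Since $A\cong A^*$ and $\O_X(-S)\cong K_X$, Serre duality gives $H^i(A(-S))\cong H^{3-i}(A)^*$. So the cohomology sequence of $0\rightarrow A(-S)\rightarrow A\rightarrow A_{|S}\rightarrow 0$ reads
\begin{equation}\label{seq}
H^0(A)\rightarrow H^0(A_{|S})\rightarrow \underbrace{H^2(A)^*}_{0}\rightarrow H^1(A)\xrightarrow{\ \rho\ }H^1(A_{|S})\rightarrow H^1(A)^*\rightarrow \underbrace{H^2(A)}_{0}\,.
\end{equation}
Hence $H^0(A_{|S})$ is a quotient of $H^0(A)=\C$, and $E_{|S}$ is simple. Moreover $\rho$, which is the differential of $\res$ by (a), is injective, and $h^1(A_{|S})=2h^1(A)$. For $a,b\in H^1(A)$ we have $a\cup b\in H^2(A)=0$, so
\[\rho(a)\cup\rho(b)=\rho(a\cup b)=0\,,\]
where $\rho$ denotes restriction in any degree. By (b) this gives $\res^*\sigma=0$. Thus $\res$ is an isotropic immersion of a manifold of dimension $\frac12\dim\M_S$, which is assertion 2).\qed

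\medskip
\noindent\emph{Remarks}$.-$ 1) Serre duality serves only to provide two equalities of dimensions,
\[h^1(A(-S))=h^2(A)\qquad\text{and}\qquad h^2(A(-S))=h^1(A)\,,\]
so there is no compatibility to check in (\ref{seq}). These equalities cannot be weakened, because the theorem implies them. Indeed, for $E$ simple with $H^2(A)=0$, exactness alone gives
\[h^1(A(-S))=h^0(A_{|S})-1+\dim\Ker\rho\,,\qquad h^2(A(-S))=\dim\Coker\rho\,.\]

2) The proof deals with one bundle at a time. It therefore applies, in an arbitrary component, to the open subset where $H^2(\sEnd(E))=0$. It makes no use of the ampleness of $K_X^{-1}$.

3) The earlier proofs also show that $\im\rho$ is isotropic when $H^2(A)\neq0$. This is what their additional step provides; it is not part of the theorem.

\section{The Serre construction}
Let $E$ be a rank 2 bundle on $X$ with ample determinant $L$, and let $s$ be a section of $E$ whose zero scheme is a curve $C$. These are the bundles which \cite[\S 2]{B} obtains by the Serre construction. We have $E^*\otimes L\cong E$. The normal bundle $N_C$ is $E_{|C}$, the dualizing sheaf $K_C$ is $(K_X\otimes L)_{|C}$, and the Koszul complex of $s$ gives an exact sequence
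\begin{equation}\label{kos}
0\rightarrow L^{-1}\rightarrow E^*\rightarrow\I_C\rightarrow0\,.
\end{equation}
By duality on $C$,
\begin{equation}\label{dual}
H^0(C,N_C\otimes K_X)\cong H^1(C,N_C)^*\,.
\end{equation}

\begin{lem}\label{koszul}
Let $F$ be a vector bundle on $X$ with $H^1(F)=H^1(F\otimes L^{-1})=0$. If every section of $F_{|C}$ extends to $X$, then $H^1(F\otimes E^*)=0$.
\end{lem}
\pr By (\ref{kos}), $H^1(F\otimes E^*)$ injects into $H^1(F\otimes\I_C)$, which is the cokernel of the map $H^0(F)\rightarrow H^0(F_{|C})$.\qed

\medskip
The next statement is due to Beauville \cite[Propositions 1 and 2]{B}. Up to duality, the intermediate vanishings below are also his; the point is that they are all cases of the Lemma.

\begin{prop*}
$1)$ If $H^1(N_C)=0$ and $H^0(X,K_X\otimes L)\rightarrow H^0(C,K_C)$ is onto, then $H^2(X,\sEnd(E))=0$.

$2)$ If $H^0(X,L)\rightarrow H^0(C,L_{|C})$ is onto, every small deformation of $E$ has determinant $L$ and a section vanishing along a deformation of $C$.
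\end{prop*}

\pr The line bundles $K_X\otimes L^{-1}$, $K_X$, $K_X\otimes L$, $\O_X$ and $L$ have no $H^1$, by Kodaira's theorem.

1) We have $H^0(K_X{}_{|C})=0$. For $C$ reduced this holds because $K_X$ has negative degree on each component; for the general case see \S 3. Now apply Lemma \ref{koszul} three times:
\[
\begin{array}{l|l|l}
F&\text{sections of $F_{|C}$ extend}&\text{conclusion}\\ \hline
K_X&\text{since they are zero}&H^1(K_X\otimes E^*)=0\\
K_X\otimes L&\text{by hypothesis}&H^1(K_X\otimes E)=0\\
K_X\otimes E&\text{since they are zero, by (\ref{dual})}&H^1(K_X\otimes\sEnd(E))=0
\end{array}
\]
The first two conclusions are the vanishings of $H^1(F\otimes L^{-1})$ and $H^1(F)$ required in the third row. The last group is dual to $H^2(\sEnd(E))$.

2) The Lemma with $F=L$ gives $H^1(E)=0$. By cohomology and base change, in any family $(E_t)$ with $E_0=E$, the section $s$ extends near $t=0$ to a family of sections $s_t$. For $t$ near $0$ their zero schemes have codimension 2, hence form a flat family; and $\det E_t\cong L$ because $H^1(\O_X)=0$.\qed

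\medskip
If $E$ is simple and satisfies the hypotheses of 1), Remark 2 shows that restriction to $S$ is a Lagrangian immersion in a neighborhood of $E$.

\section{Non-reduced curves}
The vanishing of $H^0(K_X{}_{|C})$ is also used in \cite{B}, in dual form, where it is deduced from the ampleness of $K_X^{-1}$. For non-reduced curves ampleness alone does not suffice: a double structure $C$ on a line $\ell\subset\P^3$ with $\I_\ell/\I_C\cong\O_\ell(4)$ has $H^0(\O_C(-4))\neq0$. We show here that the vanishing follows from the hypothesis $H^1(N_C)=0$.

A nonzero section of $K_X{}_{|C}$ generates a subsheaf isomorphic to $\O_Z$, for some nonempty subscheme $Z\subset C$. Then $H^0(N_C{}_{|Z})$ injects into $H^0(N_C\otimes K_X)$, which is zero by (\ref{dual}). This is ruled out by the following lemma.

\begin{lem}
For every nonempty closed subscheme $Z\subset C$, the space $H^0(N_C{}_{|Z})=\Hom(\I_C,\O_Z)$ is nonzero.
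\end{lem}
\pr Otherwise, choose a counterexample $Z$ of maximal degree $-K_X\cdot Z$, and put $\I:=\I_Z$. A nonzero subsheaf of finite length of $\O_Z$ would give sections of $N_C{}_{|Z}$. So $Z$ is a Cohen--Macaulay curve, and $\I$ has local projective dimension $\leq1$.

We first recall why $\Hom(\I,\O_Z)\neq0$. We have $\sHom(\I,\I)=\sHom(\I,\O_X)=\O_X$. The sheaf $\sExt^1(\I,\O_X)=\sExt^2(\O_Z,\O_X)$ is killed by $\I$, so it maps isomorphically onto $\sExt^1(\I,\O_X)\otimes\O_Z=\sExt^1(\I,\O_Z)$. The sequence $0\rightarrow\I\rightarrow\O_X\rightarrow\O_Z\rightarrow0$ therefore gives $\sHom(\I,\O_Z)\cong\sExt^1(\I,\I)$. Since $\operatorname{ch}(\I)^{\vee}\operatorname{ch}(\I)=1-2[Z]$, Riemann--Roch yields
\[\chi(\sHom(\I,\O_Z))=\chi(\O_X)-\chi(\I,\I)=-K_X\cdot Z>0\,.\]
This sheaf is supported on a curve, so it has a nonzero section $u:\I\rightarrow\O_Z$.

As $\Hom(\I_C,\O_Z)=0$, the kernel of $u$ contains $\I_C$. It is thus the ideal of a subscheme $Z'\subset C$, and we have an exact sequence $0\rightarrow\im u\rightarrow\O_{Z'}\rightarrow\O_Z\rightarrow0$. Since $\im u$ is a nonzero subsheaf of $\O_Z$, it has one-dimensional support and satisfies $H^0(N_C\otimes\im u)=0$. Hence $Z'$ is a counterexample of larger degree, a contradiction.\qed

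\end{document}
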